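\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{que}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\M}{\mathrm{M}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\age}{\mathrm{Age}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fr}{Fra\"iss\'e }

\title{Free actions and the structure theorem for CAP groups}
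\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the universal minimal flow of a Polish group is metrizable, then it is the completion of the quotient by an extremely amenable subgroup. Basso and Zucker asked whether this structure theorem extends to Raikov complete CAP groups, and whether, at the other extreme, a non-compact group of this kind can act freely on a compact space. We answer both questions in ZFC by constructing a non-compact, Raikov complete CAP group which acts freely on its universal minimal flow. It is the automorphism group of an $\omega$-homogeneous graph of size $\aleph_1$ all of whose linear orderings are rigid, so it also answers a question of Barto\v{s}ov\'a. The construction works for every transitive, non-degenerate free amalgamation class in a finite relational language. In the positive direction, we prove the structure theorem for all \v{C}ech-complete CAP groups.
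\end{abstract}

\section{Introduction}

This paper concerns the relation between the minimal flows of a topological group and its subgroups; the definitions are collected in Section~\ref{Sec:Prelim}. Each topological group $G$ has a \emph{universal minimal flow} $\M(G)$, and two opposite behaviors of this flow are well known. By a theorem of Veech \cite{Veech}, a locally compact group acts freely on $\M(G)$, which is a very large space unless the group is compact. Many infinite-dimensional groups, by contrast, have a small universal minimal flow that can be written down explicitly. Kechris, Pestov, and Todor\v{c}evi\'c \cite{KPT} computed many such flows using Ramsey theory.

For Polish groups, a small universal minimal flow always comes from a large stabilizer. Work of Melleray, Nguyen Van Th\'e, and Tsankov \cite{MNT}, Zucker \cite{Zuc}, and Ben Yaacov, Melleray, and Tsankov \cite{BYMT} shows that if $G$ is Polish and $\M(G)$ is metrizable, then
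\[
\M(G)\cong \widehat{G/H}\quad\text{for some closed, extremely amenable subgroup } H\subseteq G.
\]
We call this conclusion the \emph{structure theorem}. When $G$ is the automorphism group of a countable homogeneous structure, $H$ is the automorphism group of a homogeneous Ramsey expansion.

Basso and Zucker \cite{BZ} identified the condition that replaces metrizability of $\M(G)$ for arbitrary topological groups. A group is \emph{CAP} if the almost periodic points form a closed set in each of its flows. They showed that much of the Polish theory extends to CAP groups, but the structure theorem remained open. Some completeness assumption is needed: Gheysens observed that the finitely supported permutations of $\omega$ form a CAP group without non-trivial extremely amenable subgroups. Accordingly, \cite[Question~8.5]{BZ} asks whether the structure theorem holds for Raikov complete CAP groups. It also asks whether a non-compact, Raikov complete CAP group can act freely on a compact space. In later work \cite{BZ2}, Basso and Zucker showed that a group is CAP exactly when its Raikov completion, formed in a forcing extension where the group is second countable, has metrizable universal minimal flow. This yields a subgroup $H$ in the extension, but does not produce one in the original group.

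Our main result settles both questions.

\begin{theorem*}
There is a non-compact, Raikov complete CAP group $G$ which acts freely on $\M(G)$. In particular, $G$ has no non-trivial extremely amenable subgroup, and $\M(G)$ is not of the form $\widehat{G/H}$.
\end{theorem*}

The examples are automorphism groups of uncountable structures. Barto\v{s}ov\'a \cite{Bar, BarMore} computed the universal minimal flows of many such groups. For instance, if $\bK$ is an $\omega$-homogeneous graph embedding all finite graphs, then $\M(\aut(\bK))$ is the space $\LO(\bK)$ of linear orders on $\bK$. She asked whether an $\omega$-homogeneous structure must have an $\omega$-homogeneous expansion of the kind that describes its universal minimal flow. The question is restated as \cite[Question~9.7]{BZ}, where it is noted to be open even for graphs. We show that it has a negative answer for graphs, $K_n$-free graphs, uniform hypergraphs, and many other classes; see Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Expansions}.

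\begin{theorem*}
Let $\cK$ be a transitive, non-degenerate free amalgamation class in a finite relational language. There is an $\omega$-homogeneous structure $\bK$ of size $\aleph_1$ with age $\cK$ such that every non-trivial automorphism of $\bK$ interchanges two vertices. In particular, $(\bK, <)$ is rigid for every linear order $<$ on $\bK$.
\end{theorem*}

No set-theoretic hypothesis is used, and by the structure theorem for Polish groups, the size $\aleph_1$ is the least possible.

We then show that the structure theorem does extend beyond Polish groups if Raikov completeness is strengthened to \v{C}ech-completeness. This covers all completely metrizable groups, separable or not, and their products with compact groups. The following is Theorem~\ref{Thm:Cech}.

\begin{theorem*}
Let $G$ be a \v{C}ech-complete CAP group. Then $\M(G)$ has a comeager orbit. The stabilizer $H$ of a point of this orbit is extremely amenable, and $\M(G)\cong \widehat{G/H}$.
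\end{theorem*}

Both proofs draw on existing techniques. Controlling the automorphisms of a structure of size $\aleph_1$ by means of ladders and the pressing down lemma is a standard method in set-theoretic algebra; see \cite{EM}. Extending a partial isomorphism along a tree of copies of a structure is a standard use of Bass--Serre theory \cite{Serre}. What we add is a way of combining them which keeps the structure homogeneous while determining its full automorphism group. The positive result follows the strategy of \cite{BYMT} and \cite{MNT}, with a back-and-forth argument in the style of Effros's theorem \cite{Eff}, carried out modulo a compact subgroup.

Section~\ref{Sec:Prelim} recalls the background we need. Section~\ref{Sec:Thin} develops thin extensions of group actions, and Section~\ref{Sec:Rigid} constructs rigid subsets of countable structures. Section~\ref{Sec:Main} combines these to prove the first two theorems. Section~\ref{Sec:Cech} treats \v{C}ech-complete groups and ends with the cases that we leave open.

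\subsection*{Notation}

We write $\cN_G$ for the set of symmetric open neighborhoods of the identity $1_G$. A structure and its underlying set are denoted by the same letter, and its elements are called \emph{vertices}. Substructures are always induced. Limit ordinals are non-zero.

\section{Preliminaries}
\label{Sec:Prelim}

All topological groups and spaces are Hausdorff.

\subsection{Flows and completeness}

A \emph{$G$-flow} is a compact space with a continuous action of $G$. It is \emph{minimal} if all orbits are dense. The flow $\M(G)$ is the minimal flow which admits a continuous equivariant map into every $G$-flow, and $G$ is \emph{extremely amenable} if $\M(G)$ is a point. If $G$ acts freely on some flow, then it acts freely on $\M(G)$.

For a closed subgroup $H\subseteq G$, the \emph{right uniformity} on $G/H$ has basic entourages $\{(gH, kH): kH\subseteq UgH\}$ for $U\in \cN_G$. Its completion is denoted $\widehat{G/H}$.

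A group is \emph{Raikov complete} if it is complete in the supremum of its left and right uniformities. In such a group, a set which is totally bounded for both uniformities has compact closure. The automorphism group of any structure, with the topology of pointwise convergence, is Raikov complete. A space is \emph{\v{C}ech-complete} if it is a $G_\delta$ subset of a compact space.

\begin{fact}[{\cite[Section~4.3]{AT}}]
\label{Fact:Cech}
A topological group is \v{C}ech-complete if and only if it is Raikov complete and contains a compact subgroup which has a countable base of neighborhoods in the group.
\end{fact}

\subsection{CAP groups}

A point of a flow is \emph{almost periodic} if it lies in a minimal subflow. As above, $G$ is \emph{CAP} if these points form a closed set in every $G$-flow. For $V\in \cN_G$, let $\widehat V$ be the set of $(x, y)\in \M(G)^2$ with the following property: $y\in \overline{UA}$ whenever $A$ is an open neighborhood of $x$ and $U\in \cN_G$ contains $WVW$ for some $W\in \cN_G$.

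\begin{fact}[{\cite[Theorem~6.1]{BZ}}]
\label{Fact:UEB}
If $G$ is CAP, then each $\widehat V$ is a neighborhood of the diagonal in $\M(G)^2$.
\end{fact}

We use this in the following form. Given a neighborhood $U$ of $1_G$, call an open set $B\subseteq \M(G)$ \emph{$U$-small} if $UA_0\cap A_1\neq\emptyset$ for all non-empty open $A_0, A_1\subseteq B$.

\begin{lemma}
\label{Lem:Small}
If $G$ is CAP and $U$ is a neighborhood of $1_G$, then $\M(G)$ is covered by finitely many $U$-small open sets.
\end{lemma}

\begin{proof}
Choose $V\in \cN_G$ with $V^3\subseteq U$. By Fact~\ref{Fact:UEB}, each point has an open neighborhood $B$ with $B\times B\subseteq \widehat V$. If $A_0, A_1\subseteq B$ are non-empty and open, then $A_1\subseteq \overline{V^3A_0}$, so $UA_0$ meets $A_1$. Now use compactness.
\end{proof}

\begin{fact}[{\cite[Proposition~8.3]{BZ}}]
\label{Fact:EA}
If $H\subseteq G$ is a closed subgroup and $\M(G)\cong \widehat{G/H}$, then $H$ is extremely amenable.
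\end{fact}

\subsection{Homogeneous structures}

Fix a finite relational language. A structure $\bK$ is \emph{$\omega$-homogeneous} if every isomorphism between finite substructures extends to an automorphism. Its \emph{age} is the class of finite structures which embed into it.

Given structures which pairwise intersect in a common substructure, their \emph{free amalgam} is their union, with a tuple in a relation exactly when it is in that relation in one of the given structures. A \emph{free amalgamation class} is a class $\cK$ of finite structures closed under isomorphisms, substructures, and finite free amalgams, including disjoint unions. It is \emph{transitive} if it has exactly one singleton structure up to isomorphism. A tuple is \emph{proper} if it belongs to some relation and has at least two distinct entries. The class is \emph{non-degenerate} if some member has a proper tuple. Examples include the finite graphs, the finite $K_n$-free graphs for $n\geq 3$, and the finite $r$-uniform hypergraphs for $r\geq 2$.

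\begin{fact}
\label{Fact:RamseyCAP}
If $\bK$ is $\omega$-homogeneous and $\age(\bK)$ is a free amalgamation class, then $\aut(\bK)$ is CAP.
\end{fact}

Indeed, the linearly ordered members of a free amalgamation class form a Ramsey class by the Ne\v{s}et\v{r}il--R\"odl theorem \cite{NR}. Hence $\age(\bK)$ has finite Ramsey degrees, which by \cite[Theorem~9.4]{BZ} is equivalent to $\aut(\bK)$ being CAP.

We will also refer to \emph{excellent expansions} $\cK^*$ of $\age(\bK)$, as defined in \cite[Section~9]{BZ}. Only two of their properties are needed. First, each finite structure has finitely many expansions in $\cK^*$. Second, we have the following.

\begin{fact}[\cite{Bar, KPT}; see {\cite[Fact~9.2]{BZ}}]
\label{Fact:Excellent}
Let $\bK$ be $\omega$-homogeneous, and let $\cK^*$ be an excellent expansion of $\age(\bK)$. Then $\M(\aut(\bK))$ is the space $X_{\cK^*}$ of expansions of $\bK$ whose finite substructures lie in $\cK^*$. If $\age(\bK)$ is the class of finite graphs, this space is $\LO(\bK)$.
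\end{fact}

\section{Thin extensions}
\label{Sec:Thin}

From here through Section~\ref{Sec:Main}, fix a transitive, non-degenerate free amalgamation class $\cK$. A \emph{$\cK$-structure} is a structure whose finite substructures all belong to $\cK$. Arbitrary free amalgams of $\cK$-structures are $\cK$-structures, as are unions of chains.

\begin{defin}
Let $X$ be a subset of a $\cK$-structure, and let $w$ be a vertex outside $X$. The \emph{support} $\supp(w, X)$ is the set of $x\in X$ which occur together with $w$ in a proper tuple with all entries in $X\cup\{w\}$.
\end{defin}

For graphs, this is the set of neighbors of $w$ in $X$. Supports are preserved by isomorphisms. If $X\subseteq Y$ and $w\notin Y$, then
\begin{equation}
\label{Eq:Mono}
\supp(w, X)\subseteq \supp(w, Y)\cap X.
\end{equation}

\begin{defin}
A \emph{pair} $(G, X)$ is a countable free group $G$ acting by automorphisms, not necessarily faithfully, on a non-empty countable $\cK$-structure $X$. A pair $(G', X')$ \emph{extends} $(G, X)$ if $G'$ is the free product of $G$ with a free group, $X$ is a substructure of $X'$, and the action of $G'$ restricts to the given action of $G$ on $X$. The extension is \emph{thin} if $\supp(w, X)$ is finite for all $w\in X'\setminus X$.
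\end{defin}

The union of a countable, continuous, well-ordered chain of pairs is a pair extending each of them. By (\ref{Eq:Mono}), a thin extension of a thin extension is thin. Likewise, the union of an $\omega$-chain of thin extensions is a thin extension of its first term. We need three basic constructions.

\begin{lemma}
\label{Lem:Orbit}
Let $(G, X)$ be a pair, and let $X\cup\{v\}$ be a $\cK$-structure extending $X$ by one vertex. There is an extension $(G, X[v])$ containing $X\cup \{v\}$ as a substructure, whose new vertices are the vertices $gv$ for $g\in G$. Moreover, $\supp(gv, X) = g\cdot \supp(v, X)$.
\end{lemma}

\begin{proof}
Take distinct new vertices $v_g$ for $g\in G$, with $v_{1_G} = v$. Give $X\cup\{v_g\}$ the structure for which the map extending $g$ by $v\mapsto v_g$ is an isomorphism. Let $X[v]$ be the free amalgam of these structures over $X$, and set $hv_g = v_{hg}$.
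\end{proof}

\begin{lemma}
\label{Lem:Swap}
Let $(G, X)$ be a pair and $g\in G\setminus\{1_G\}$. There is a thin extension $(G, X')$ in which $g$ interchanges two vertices.
\end{lemma}

\begin{proof}
Add the $G$-set $G/\langle g^2\rangle$ to $X$ as a set of vertices which occur in no proper tuple. As $g$ has infinite order, the cosets $\langle g^2\rangle$ and $g\langle g^2\rangle$ are distinct, and $g$ interchanges them.
\end{proof}

\begin{lemma}
\label{Lem:Tree}
Let $(G, X)$ be a pair, and let $p$ be an isomorphism between finite substructures of $X$. There is a thin extension $(G', X')$ in which some element of $G'$ extends $p$.
\end{lemma}

\begin{proof}
Let $G' = G*\langle\tau\rangle$, where $\tau$ has infinite order. Let $T$ be the graph on $G'/G$ with one edge joining $\gamma G$ to $\gamma\tau G$ for each $\gamma\in G'$. This is the Bass--Serre tree of $G'$, viewed as an HNN extension of $G$ over the trivial subgroup \cite{Serre}.

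Let $[\gamma, x]$ denote the class of $(\gamma, x)\in G'\times X$ under the relation $(\gamma g, x)\sim (\gamma, gx)$ for $g\in G$. For a node $t = \gamma G$ of $T$, the set $X_t = \{[\gamma, x]: x\in X\}$ is a copy of the structure $X$, independently of the choice of $\gamma$. Along the edge indexed by $\gamma$, identify
\[
[\gamma\tau, x] \quad\text{with}\quad [\gamma, p(x)]\qquad (x\in \mathrm{dom}(p)).
\]
This glues a finite substructure of $X_{\gamma\tau G}$ to one of $X_{\gamma G}$ by an isomorphism. Let $X'$ be the result of all these identifications, with exactly the relations that come from the copies $X_t$.

Since $T$ is a tree, $X'$ can be built by attaching the copies one at a time, each by a free amalgamation. So $X'$ is a $\cK$-structure, and each $X_t$ is a substructure of it. Furthermore, copies at adjacent nodes have finite intersection, and for each $w\in X'$ the set $T_w = \{t: w\in X_t\}$ is a subtree of $T$. The formula $\delta[\gamma, x] = [\delta\gamma, x]$ defines an action of $G'$ on $X'$ by automorphisms. Identify $X$ with the copy at the node $t_0 = G$. Then $(G', X')$ extends $(G, X)$, and $\tau$ extends $p$.

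To check thinness, fix $w\in X'\setminus X$. Then $t_0\notin T_w$, so all paths from $t_0$ to $T_w$ begin with the same edge, say from $t_0$ to $t_1$. If $x\in \supp(w, X)$, then $x$ and $w$ lie in a common copy. Hence the subtree $T_x$ contains $t_0$ and meets $T_w$, so it contains $t_1$. Therefore $\supp(w, X)$ is contained in the finite set $X\cap X_{t_1}$.
\end{proof}

\begin{prop}
\label{Prop:Saturate}
Every pair $(G, X)$ has a thin extension $(G', X')$ with the following properties.
\begin{enumerate}
\item
Every isomorphism between finite substructures of $X$ extends to an element of $G'$.
\item
If $R\subseteq X$ is finite and $R\cup\{v\}\in \cK$ extends $R$ by one vertex, then this extension is realized over $R$ by a vertex of $X'\setminus X$.
\item
Every $g\in G\setminus\{1_G\}$ interchanges two vertices of $X'$.
\end{enumerate}
\end{prop}

\begin{proof}
There are countably many requirements, and we meet them one at a time along an $\omega$-chain of thin extensions. Lemma~\ref{Lem:Tree} handles item 1, and Lemma~\ref{Lem:Swap} handles item 3. For item 2, form the free amalgam over $R$ of the current structure and $R\cup\{v\}$, and apply Lemma~\ref{Lem:Orbit}. The support of $v$ lies in $R$, so this extension is thin.
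\end{proof}

\section{Rigid subsets}
\label{Sec:Rigid}

In this section we construct the sets which will be used to detect automorphisms. Let $m\geq 2$ be the least number of distinct entries of a proper tuple in a member of $\cK$. Fix $E\in \cK$ of size $m$ having a proper tuple, and fix a vertex $e\in E$. Every proper tuple of $E$ uses all of its vertices.

Call a set \emph{discrete} if it contains no proper tuple. Every set of fewer than $m$ vertices is discrete. Since $\cK$ is transitive, any bijection between discrete sets is an isomorphism.

Suppose $A$ is discrete and is partitioned into blocks of size $m-1$. The \emph{star} on $A$ with center $v$ is the structure on $A\cup\{v\}$ obtained as the free amalgam over $v$ of copies of $E$, one for each block, with $v$ in the role of $e$. It is a $\cK$-structure extending $A$, and $\supp(v, A) = A$.

\begin{prop}
\label{Prop:Rigid}
Let $X$ be a countable $\cK$-structure, and let $Y_0\subseteq Y_1\subseteq\cdots$ be subsets of $X$. Suppose that for every $n$ and every finite $R\subseteq X$, each extension of $R$ by one vertex which lies in $\cK$ is realized by a vertex of $X\setminus Y_n$. Then there is an infinite discrete set $A\subseteq X$ such that:
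\begin{enumerate}
\item
$A\cap Y_n$ is finite for every $n$;
\item
the identity is the only automorphism of $X$ which maps $A$ onto itself.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate $X$ as $\{x_n: n<\omega\}$, and put $s = 2(m-1)$. We grow a finite set $R\subseteq X$, which is initially empty. Each vertex entering $R$ is declared to be an \emph{anchor}, a \emph{marker}, or \emph{ordinary}. The anchors are listed as $a_0, a_1, \dots$ in order of entry, and we write $I_k = \{a_k, \dots, a_{k+s-1}\}$. Round $n$ of the construction has three steps.
\begin{enumerate}
\item[(a)]
If $x_n\notin R$, add it as an ordinary vertex.
\item[(b)]
For each ordinary $x\in R$ in turn, add a set $P\subseteq X\setminus Y_n$ of $m-1$ new anchors. Choose $P$ so that $R\cup P$ is the free amalgam over $x$ of $R$ and a copy $P\cup\{x\}$ of $E$. We say that $P$ is the block added \emph{for} $x$.
\item[(c)]
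Consider in turn each $k$ for which $I_k$ is defined and no marker $z_k$ has been chosen. Add a new marker $z_k$ so that $R\cup\{z_k\}$ is the free amalgam over $I_k$ of $R$ and a star on $I_k$ with center $z_k$.
\end{enumerate}
When a block $P$ is added for $x$, each proper tuple of $R\cup P$ which meets $P$ has $P\cup\{x\}$ as its set of entries. As $x$ is not an anchor, the set of anchors stays discrete, so step (c) makes sense. The hypothesis on $X$ allows us to carry out steps (b) and (c), one vertex at a time.

Let $A$ be the set of all anchors. It is infinite and discrete, and it satisfies item 1. Every vertex of $X$ eventually enters $R$.

Fix $y\in X\setminus A$. Consider a proper tuple in $A\cup\{y\}$ which contains both $y$ and some anchor that entered after $y$. Let $P$ be the last block which this tuple meets. By the observation above, $P$ was added for $y$, and the entries of the tuple are exactly $P\cup\{y\}$. Hence the anchors in $\supp(y, A)$ which entered after $y$ are precisely those added for $y$. Also, such tuples put no earlier anchors into $\supp(y, A)$. It follows that $\supp(z_k, A) = I_k$ for each $k$, and that the ordinary vertices have infinite and pairwise distinct supports in $A$. So distinct vertices of $X\setminus A$ have distinct supports in $A$, and the finite supports are exactly the sets $I_k$.

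Now let $\sigma\in \aut(X)$ satisfy $\sigma[A] = A$. Then $\sigma$ permutes the sets $I_k$. Since $s\geq 2$, the vertex $a_0$ is the only anchor belonging to exactly one of these sets. So $\sigma$ fixes $a_0$ and preserves $I_0$. Discarding $a_0$ and $I_0$ and repeating the argument, we see that $\sigma$ fixes every anchor. Then $\sigma$ fixes the remaining vertices as well, since they are determined by their supports.
\end{proof}

\section{CAP groups which act freely}
\label{Sec:Main}

We can now prove the main theorem.

\begin{theorem}
\label{Thm:Main}
Let $\cK$ be a transitive, non-degenerate free amalgamation class in a finite relational language. There is an $\omega$-homogeneous structure $\bK$ of size $\aleph_1$ with $\age(\bK) = \cK$ such that $\aut(\bK)$ is a free group, and each of its non-trivial elements interchanges two vertices.
\end{theorem}

\begin{proof}
We build a continuous chain of pairs $(G_\alpha, X_\alpha)$ for $\alpha<\omega_1$. Start with the trivial group acting on one vertex, and take unions at limit stages. Given $(G_\alpha, X_\alpha)$, we first define an extension $(G_\alpha, X_\alpha^+)$ as described below. We then let $(G_{\alpha+1}, X_{\alpha+1})$ be the thin extension of $(G_\alpha, X_\alpha^+)$ given by Proposition~\ref{Prop:Saturate}.

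If $\alpha$ is not a limit ordinal, put $X_\alpha^+ = X_\alpha$. If $\alpha$ is a limit, fix an increasing sequence $(\gamma_n)_{n<\omega}$ cofinal in $\alpha$. Any finite $R\subseteq X_\alpha$ lies in $X_\beta$ for arbitrarily large $\beta<\alpha$. For such $\beta$, all of its one-vertex extensions in $\cK$ are realized in $X_{\beta+1}\setminus X_\beta$. So Proposition~\ref{Prop:Rigid} applies to $X_\alpha$ with $Y_n = X_{\gamma_n}$. It gives an infinite discrete set $A_\alpha\subseteq X_\alpha$ such that:
\begin{enumerate}
\item[(i)]
$A_\alpha\cap X_\gamma$ is finite for every $\gamma<\alpha$;
\item[(ii)]
no non-trivial automorphism of $X_\alpha$ maps $A_\alpha$ onto itself.
\end{enumerate}
Let $X_\alpha\cup\{v_\alpha\}$ be the free amalgam over $A_\alpha$ of $X_\alpha$ and a star on $A_\alpha$ with a new center $v_\alpha$. Then $\supp(v_\alpha, X_\alpha) = A_\alpha$. Put $X_\alpha^+ = X_\alpha[v_\alpha]$, as in Lemma~\ref{Lem:Orbit}.

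Set $\bK = \bigcup_\alpha X_\alpha$ and $G = \bigcup_\alpha G_\alpha$. Then $G$ is a free group acting on $\bK$ by automorphisms. By the three items of Proposition~\ref{Prop:Saturate}, the structure $\bK$ is $\omega$-homogeneous, it has size $\aleph_1$ and age $\cK$, and each non-trivial element of $G$ interchanges two vertices. In particular the action is faithful, so we regard $G$ as a subgroup of $\aut(\bK)$. It remains to show that there are no other automorphisms.

\begin{claim}
Let $\alpha<\omega_1$ be a limit ordinal, and let $w\in \bK\setminus X_\alpha$. Then $\supp(w, X_\alpha)$ is either finite or equal to $gA_\alpha$ for some $g\in G_\alpha$.
\end{claim}

\begin{proof}[Proof of Claim]
Find $\beta\geq\alpha$ with $w\in X_{\beta+1}\setminus X_\beta$. If $w\notin X_\beta^+$, then $\supp(w, X_\beta^+)$ is finite by thinness, and we are done by (\ref{Eq:Mono}).

Otherwise $\beta$ is a limit ordinal and $w = gv_\beta$ for some $g\in G_\beta$, so that $\supp(w, X_\beta) = gA_\beta$. If $\beta = \alpha$, we are done. If $\beta>\alpha$, choose $\gamma$ with $\alpha\leq\gamma<\beta$ and $g\in G_\gamma$. Since $X_\gamma$ is $g$-invariant, (\ref{Eq:Mono}) gives
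\[
\supp(w, X_\alpha)\subseteq gA_\beta\cap X_\gamma = g(A_\beta\cap X_\gamma).
\]
The last set is finite by (i).
\end{proof}

Now fix $\sigma\in \aut(\bK)$. The set $S$ of limit ordinals $\alpha<\omega_1$ with $\sigma[X_\alpha] = X_\alpha$ is closed and unbounded. For $\alpha\in S$, the vertex $\sigma(v_\alpha)$ lies outside $X_\alpha$, and
\[
\supp(\sigma(v_\alpha), X_\alpha) = \sigma[A_\alpha].
\]
This set is infinite, so by the claim it equals $g_\alpha A_\alpha$ for some $g_\alpha\in G_\alpha$. Then $g_\alpha^{-1}\sigma$ restricts to an automorphism of $X_\alpha$ which maps $A_\alpha$ onto itself. By (ii), $\sigma$ and $g_\alpha$ agree on $X_\alpha$.

Each $\alpha\in S$ is a limit, so $g_\alpha\in G_{\beta(\alpha)}$ for some $\beta(\alpha)<\alpha$. By the pressing down lemma, $\beta(\alpha)$ takes a constant value $\beta$ on a stationary subset of $S$. As $G_\beta$ is countable, there is $g\in G_\beta$ with $g_\alpha = g$ for unboundedly many $\alpha$. Hence $\sigma = g$.
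\end{proof}

\begin{cor}
\label{Cor:Free}
Let $\bK$ be as in Theorem~\ref{Thm:Main}, and give $G = \aut(\bK)$ the topology of pointwise convergence. Then $G$ is Raikov complete, CAP, and not precompact, and it acts freely on $\M(G)$. Consequently, $G$ has no non-trivial extremely amenable subgroup, and there is no closed subgroup $H$ with $\M(G)\cong\widehat{G/H}$.
\end{cor}

\begin{proof}
The group $G$ is Raikov complete as it is an automorphism group, and it is CAP by Fact~\ref{Fact:RamseyCAP}. It acts transitively on the infinite set $\bK$, so it has an open subgroup of infinite index and is not precompact.

A permutation which interchanges two vertices preserves no linear order. So $G$ acts freely on the flow $\LO(\bK)$, and hence on $\M(G)$. An extremely amenable subgroup of $G$ fixes a point of $\M(G)$, and so is trivial. Finally, if $\M(G)\cong \widehat{G/H}$, then $H$ fixes a point of $\M(G)$, so $H$ is trivial. Then $G$ would be precompact, which it is not.
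\end{proof}

This answers both parts of \cite[Question~8.5]{BZ}. The next corollary answers Barto\v{s}ov\'a's question, \cite[Question~9.7]{BZ}.

\begin{cor}
\label{Cor:Expansions}
Let $\bK$ be as in Theorem~\ref{Thm:Main}, and let $\cK^*$ be any excellent expansion of $\cK$. Then every $\bK^*\in X_{\cK^*}$ is rigid, and none is $\omega$-homogeneous. In particular, there is an $\omega$-homogeneous graph of size $\aleph_1$ which embeds all finite graphs and has no $\omega$-homogeneous linear ordering.
\end{cor}

\begin{proof}
The group $\aut(\bK^*)$ is the stabilizer of the point $\bK^*$ of $X_{\cK^*}$. It is trivial by Fact~\ref{Fact:Excellent} and Corollary~\ref{Cor:Free}. A single vertex has only finitely many expansions in $\cK^*$, so two distinct vertices of $\bK^*$ have isomorphic expansions. No automorphism of $\bK^*$ maps one to the other.
\end{proof}

The existence of a comeager orbit, proved in \cite{BYMT} for Polish groups, fails here as well.

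\begin{cor}
Let $\bK$ be the graph given by Theorem~\ref{Thm:Main} for the class of finite graphs. Then $\M(\aut(\bK)) = \LO(\bK)$ has no comeager orbit.
\end{cor}

\begin{proof}
A comeager subset of $\LO(\bK)$ contains a non-empty $G_\delta$ set. It therefore contains all the linear orders which extend some fixed order on a countable subset of $\bK$, and there are $2^{\aleph_1}$ of these. On the other hand, $\aut(\bK)$ is a union of $\aleph_1$ countable groups, so its orbits have size at most $\aleph_1$.
\end{proof}

\begin{rem}
The proof that $\aut(\bK) = G$ remains valid in any forcing extension which preserves $\omega_1$. Indeed, (ii) follows from the explicit description of supports in Proposition~\ref{Prop:Rigid}, and the rest of the argument needs only that $\omega_1$ is uncountable. In such an extension, $G$ is still Raikov complete and still acts freely on $\LO(\bK)$. So when forcing is used to recover the structure theorem, as in \cite{BZ2}, collapsing $\omega_1$ can be unavoidable.
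\end{rem}

\section{\v{C}ech-complete groups}
\label{Sec:Cech}

In this section we prove the structure theorem under a stronger completeness assumption.

\begin{theorem}
\label{Thm:Cech}
Let $G$ be a \v{C}ech-complete CAP group. Then $\M(G)$ has a comeager orbit. If $H$ is the stabilizer of a point of this orbit, then $H$ is extremely amenable and $\M(G)\cong\widehat{G/H}$.
\end{theorem}

Fix such a group $G$, and write $M = \M(G)$. By Fact~\ref{Fact:Cech}, $G$ is Raikov complete and has a compact subgroup $C$ with a decreasing base $(W_n)_{n<\omega}$ of open neighborhoods.

\begin{defin}
A point $x\in M$ is \emph{generic} if $\overline{Ux}$ has non-empty interior for every $U\in \cN_G$.
\end{defin}

Since $Ugx = g(g^{-1}Ug)x$, the set of generic points is $G$-invariant. If $x$ is generic, then $\overline{Ux}$ is in fact a neighborhood of $x$. To see this, choose $V\in \cN_G$ with $V^2\subseteq U$. The interior of $\overline{Vx}$ contains $vx$ for some $v\in V$, so $x$ lies in the interior of $\overline{v^{-1}Vx}\subseteq \overline{Ux}$.

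\begin{lemma}
\label{Lem:Generic}
The generic points form a comeager subset of $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Small}, there is a countable family $\mathcal B$ of open sets which contains, for each $n$, a cover of $M$ by $W_n$-small sets.

\begin{claim}
For every non-empty open $A\subseteq M$, some $B\in \mathcal B$ meets $A$ and is contained in $CA$.
\end{claim}

\begin{proof}[Proof of Claim]
Pick $y\in A$, and choose an open set $O\supseteq Cy$ with $\overline O\subseteq CA$. By compactness of $C$, there are $n$ and an open $O'\ni y$ with $W_nO'\subseteq O$. Let $B\in \mathcal B$ be a $W_n$-small set containing $y$. Then $B\subseteq \overline{W_n(B\cap O')}\subseteq \overline O\subseteq CA$.
\end{proof}

Fix $n$. Choose $V\in \cN_G$ with $CV\subseteq W_n$, and let $D$ be a non-empty $V$-small open set. If $B\in \mathcal B$ meets $D$, then $D\cap VB$ is open and dense in $D$. So for comeagerly many $x\in D$, the set $Vx$ meets every $B\in \mathcal B$ which meets $D$. Take such an $x$ and a non-empty open $A\subseteq D$. By the claim, $Vx$ meets $CA$, and so $W_nx$ meets $A$. Hence $D\subseteq \overline{W_nx}$.

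Finitely many such sets $D$ cover $M$, and there are countably many $n$. So for comeagerly many $x\in M$, every set $W_nx$ is somewhere dense. We check that such an $x$ is generic. Given $U\in \cN_G$, choose $V\in \cN_G$ with $V^2\subseteq U$, and a finite $F\subseteq G$ with $C\subseteq FV$. For some $n$ we have $W_n\subseteq CV\subseteq FU$. So $FUx$ is somewhere dense, and therefore so is $Ux$.
\end{proof}

The next lemma is the only place where completeness is used.

\begin{lemma}
\label{Lem:Effros}
Let $x, y\in M$ be generic, and let $U\in \cN_G$. If $y\in \overline{Ux}$, then $y\in U^7x$.
\end{lemma}

\begin{proof}
Choose $Z_n\in \cN_G$ with $Z_0 = U$ and $Z_{n+1}^2\subseteq Z_n\cap W_n$. Then $C' = \bigcap_n Z_n = \bigcap_n \overline{Z_n}$ is a closed subgroup of $C$, so it is compact. Every open set $O\supseteq C'$ contains some $Z_n$. Indeed, otherwise pick $u_n\in Z_{n+1}\setminus O$ for each $n$. As $u_n\in W_n$, this sequence has a cluster point in $C$, and any such point lies in $C'\setminus O$.

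We construct $g_n\in G$ and $V_n\in \cN_G$. Write $z_n = g_nx$ for even $n$ and $z_n = g_ny$ for odd $n$. We will arrange that
\[
V_n\subseteq Z_n\cap g_nZ_ng_n^{-1},\qquad z_{n+1}\in \overline{V_nz_n},\qquad g_{n+2}\in V_ng_n.
\]
Start with $g_0 = g_1 = 1_G$ and $V_0 = U$. Given $g_n$, $g_{n+1}$, and $V_n$, choose any $V_{n+1}$ satisfying the first condition. The point $z_{n+1}$ is generic, so $\overline{V_{n+1}z_{n+1}}$ is a neighborhood of it. This neighborhood therefore contains $vz_n$ for some $v\in V_n$, and we put $g_{n+2} = vg_n$.

We have $g_{n+2}\in Z_ng_n\cap g_nZ_n$. So whenever $k\geq n$ and $k$ has the same parity as $n$,
\begin{equation}
\label{Eq:Cauchy}
g_k\in Z_n^2g_n\cap g_nZ_n^2.
\end{equation}
Given $V\in \cN_G$, there is a finite $F\subseteq G$ with $C'\subseteq VF\cap FV$. Then $Z_n^2\subseteq VF\cap FV$ for all large $n$. By (\ref{Eq:Cauchy}), the set $\{g_n: n<\omega\}$ is thus totally bounded in both the left and the right uniformity. As $G$ is Raikov complete, its closure is compact. Let $(g, h)$ be a cluster point of the sequence $(g_{2n}, g_{2n+1})$. By (\ref{Eq:Cauchy}), we have $g, h\in \overline{U^2}\subseteq U^3$.

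Suppose that $hy\notin C'gx$. By compactness of $C'$, there are open sets $O\supseteq C'$, $A\ni gx$, and $A'\ni hy$ with $OA\cap A' = \emptyset$. For some $n$ we have $V_{2n}\subseteq O$, $z_{2n}\in A$, and $z_{2n+1}\in A'$. This contradicts $z_{2n+1}\in \overline{V_{2n}z_{2n}}$. We conclude that $y\in h^{-1}C'gx\subseteq U^7x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Cech}]
Let $x$ and $y$ be generic, and fix $U\in \cN_G$. By minimality, the neighborhood $\overline{Uy}$ of $y$ contains $gx$ for some $g\in G$. By Lemma~\ref{Lem:Effros}, $gx\in Gy$. So the generic points form a single orbit, which is comeager by Lemma~\ref{Lem:Generic}.

Let $H$ be the stabilizer of a generic point $x$. The map $G/H\to M$ given by $gH\mapsto gx$ is an equivariant, uniformly continuous injection with dense image. We show that its inverse is uniformly continuous.

Fix $U\in \cN_G$. By Lemma~\ref{Lem:Small}, the union of the sets $B\times B$, for $B$ a $U$-small open set, is a neighborhood of the diagonal of $M$. Suppose that $gx$ and $kx$ both lie in such a set $B$. Let $A$ be the intersection of $B$ with the interior of $\overline{Ugx}$. This is an open set containing $gx$, so
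\[
kx\in B\subseteq \overline{UA}\subseteq \overline{U^2gx}.
\]
Lemma~\ref{Lem:Effros}, applied with $U^2$, gives $kx\in U^{14}gx$. In other words, $kH\subseteq U^{14}gH$.

Thus $G/H$ is uniformly isomorphic to a dense subspace of the compact space $M$, and so $M\cong \widehat{G/H}$. By Fact~\ref{Fact:EA}, $H$ is extremely amenable.
\end{proof}

\begin{cor}
A non-compact, \v{C}ech-complete CAP group has a non-trivial extremely amenable subgroup. In particular, it does not act freely on any non-empty compact space.
\end{cor}

\begin{proof}
If the subgroup $H$ of Theorem~\ref{Thm:Cech} is trivial, then $G$ is precompact. Being Raikov complete, it is then compact.
\end{proof}

Our results leave some classes of complete groups undecided. The groups of Corollary~\ref{Cor:Free} have open subgroups of uncountable index, so they do not embed into products of Polish groups. Their universal minimal flows are also not metrizable.

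\begin{que}
Does the structure theorem hold for every CAP group which is a closed subgroup of a product of Polish groups? Does it hold for every Raikov complete group with metrizable universal minimal flow?
\end{que}

Some assumption on the class $\cK$ is needed in Theorem~\ref{Thm:Main}, since every infinite set without structure carries an $\omega$-homogeneous linear order.

\begin{que}
For which \fr classes $\cK$ with finite Ramsey degrees does the structure theorem hold for $\aut(\bK)$ whenever $\bK$ is $\omega$-homogeneous with age $\cK$?
\end{que}

\begin{thebibliography}{99}
\small

\bibitem{AT} A.~Arhangel'skii and M.~Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press, 2008.

\bibitem{Bar} D.~Barto\v{s}ov\'a, Universal minimal flows of groups of automorphisms of uncountable structures, \emph{Canad. Math. Bull.} 56 (2013). arXiv:1111.4995.

\bibitem{BarMore} D.~Barto\v{s}ov\'a, More universal minimal flows of groups of automorphisms of uncountable structures, arXiv:1204.0037.

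\bibitem{BZ} G.~Basso and A.~Zucker, Topological dynamics beyond Polish groups, \emph{Comment. Math. Helv.} 96 (2021). arXiv:2008.08471.

\bibitem{BZ2} G.~Basso and A.~Zucker, Topological groups with tractable minimal dynamics, arXiv:2412.05659.

\bibitem{BYMT} I.~Ben Yaacov, J.~Melleray, and T.~Tsankov, Metrizable universal minimal flows of Polish groups have a comeagre orbit, \emph{Geom. Funct. Anal.} 27 (2017).

\bibitem{Eff} E.~G.~Effros, Transformation groups and $C^*$-algebras, \emph{Ann. of Math.} 81 (1965).

\bibitem{EM} P.~C.~Eklof and A.~H.~Mekler, \emph{Almost Free Modules: Set-theoretic Methods}, revised edition, North-Holland, 2002.

\bibitem{KPT} A.~S.~Kechris, V.~G.~Pestov, and S.~Todor\v{c}evi\'c, Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups, \emph{Geom. Funct. Anal.} 15 (2005).

\bibitem{MNT} J.~Melleray, L.~Nguyen Van Th\'e, and T.~Tsankov, Polish groups with metrizable universal minimal flows, \emph{Int. Math. Res. Not.} (2016).

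\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl, Partitions of finite relational and set systems, \emph{J. Combin. Theory Ser. A} 22 (1977).

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Veech} W.~A.~Veech, Topological dynamics, \emph{Bull. Amer. Math. Soc.} 83 (1977).

\bibitem{Zuc} A.~Zucker, Topological dynamics of automorphism groups, ultrafilter combinatorics, and the Generic Point Problem, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\end{thebibliography}

\end{document}
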